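\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\TC}{\mathbf{T}}
\DeclareMathOperator{\osc}{osc}

\title[Schr\"odinger Riesz transforms without a $T1$ theorem]{Schr\"odinger Riesz transforms on smoothness spaces without a $T1$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\Delta+V$ on $\RR^d$, $d\geq3$, with $V$ in the reverse H\"older class of order $d/2$. Bongioanni, Harboure and Quijano proved that, under local size or smoothness conditions on $V$, the operators $V^\gamma L^{-\gamma}$, $V^\gamma\nabla L^{-1/2-\gamma}$, $\nabla L^{-1/2}$ and $\nabla^2L^{-1}$ are bounded on weighted $BMO$ type regularity spaces. We give a short proof of their four theorems, based on Duhamel's formula and the upper bound for the heat kernel of $L$. It needs neither a $T1$ theorem nor any estimate for the kernels of these operators. It also reaches the limiting exponent, where the smoothness condition on $V$ is necessary for $V^\gamma L^{-\gamma}$ and $\nabla^2L^{-1}$ in the unweighted case.
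\end{abstract}

\maketitle

\section{Introduction}

Let $V\geq0$, $V\not\equiv0$, be a potential on $\RR^d$, $d\geq3$, and let
\[
L=-\Delta+V.
\]
Many regularity estimates for $L$ amount to bounds for its Riesz transforms. We deal with the two singular ones, $\RS_1=\nabla L^{-1/2}$ and $\RS_2=\nabla^2L^{-1}$, and with the two families
\[
T_\gamma=V^\gamma L^{-\gamma},\quad 0<\gamma\leq1,
\qquad
S_\gamma=V^\gamma\nabla L^{-1/2-\gamma},\quad 0<\gamma\leq1/2 .
\]

We always assume $V\in RH_{d/2}$, that is, $(\fint_BV^{d/2})^{2/d}\leq C\fint_BV$ for all balls $B$, where $\fint$ denotes an average. The $L^p$ theory in this setting is due to Shen \cite{Shen}. It is governed by the critical radius
\[
\rho(x)=\sup\Big\{r>0:\ r^{2-d}\int_{B(x,r)}V\leq1\Big\},
\]
which is positive and finite. The balls $B(x,\rho(x))$ are called critical.

The corresponding regularity spaces were introduced in \cite{BHS08}. Given a weight $w$ and $0\leq\beta<1$, the norm of $f$ in $BMO^\beta_\rho(w)$ is the least $A$ such that
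\begin{align}
\int_B|f-f_B|&\leq A\,w(B)|B|^{\beta/d}&&\text{for all balls }B,\label{osc}\\
\int_B|f|&\leq A\,w(B)|B|^{\beta/d}&&\text{for all }B=B(x,R)\text{ with }R\geq\rho(x).\label{avg}
\end{align}
Here $f_B=\fint_Bf$, and we omit $w$ from the notation when $w=1$.

Continuity of $\RS_1$ on these spaces was obtained in \cite{BHS09} for $V\in RH_q$, $q>d$. Criteria of $T1$ type were then developed in \cite{MSTZ} and \cite{BLL}, and with weights in \cite{BHQ19} and \cite{DLT}. In \cite{BLL} they were applied to $T_\gamma$ for $V\in RH_\infty$ satisfying a gradient bound. Bongioanni, Harboure and Quijano \cite{BHQ} treated all the operators above. For $\RS_1$ they assume
\begin{equation}\label{size}
V(x)\leq C\rho(x)^{-2},
\end{equation}
and for the others, with some $0<\alpha\leq1$ and with $\gamma=1$ in the case of $\RS_2$,
\begin{equation}\label{smooth}
|V^\gamma(x)-V^\gamma(y)|\leq C\,\frac{|x-y|^\alpha}{\rho(x)^{2\gamma+\alpha}}
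\qquad\text{for }|x-y|<\rho(x).
\end{equation}
As they observe, \eqref{smooth} implies \eqref{size}. Indeed, average in $y$ over $B=B(x,\rho(x))$ and use $\fint_BV^\gamma\leq(\fint_BV)^\gamma\leq C\rho(x)^{-2\gamma}$.

The proof in \cite{BHQ} starts from five estimates for the fundamental solution of $L+i\tau$. From them, and from a separate analysis for $\RS_2$, it derives size, smoothness and comparison estimates for each kernel. It then checks a $T1$ condition for each operator, and concludes by known weak type $(1,1)$ bounds and the weighted $T1$ theorem of \cite{BHQ19}.

Our aim is to prove the same theorems without these steps. We rescale a critical ball to the unit ball and compare $L$ with $H=I-\Delta$. For $0<s\leq1$, Duhamel's formula gives
\[
L^{-s}f=H^{-s}f+\int_0^\infty e^{-tH}F_t\,dt,
\qquad |F_t|\leq(1+V)\,L^{-s}|f| .
\]
The first term is a Bessel potential. In the second, derivatives fall on an explicit Gaussian, and the integral gains almost two of them. So only the size of $F_t$ matters, and the heat kernel bound controls it. This settles $\RS_1$. Multiplication by $V^\gamma$ then gives $T_\gamma$ and $S_\gamma$, and $\RS_2$ reduces to $VL^{-1}$ by an algebraic identity.

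Several ingredients have earlier sources. Comparison with a constant coefficient operator below the critical scale goes back to \cite{Shen}, as does the reduction of $\RS_2$ to $VL^{-1}$ on $L^p$. Duhamel's formula is a standard tool here: see \cite{DZ}, and \cite{DT}, where it is used to compare Lipschitz spaces for $L$ and $-\Delta$. Pointwise multipliers of $BMO_\rho^\beta$ were characterized in \cite{MSTZ}, and the last section of \cite{BHQ} factors $T_\gamma$ through one of them when $w=1$ and $2\gamma+\beta<1$. What we add is the decomposition above, with a single positive majorant for $F_t$, and its use for all the operators and weights at once.

Section~\ref{sec-pre} contains the statements and a reduction to the unit ball. Section~\ref{sec-heat} gives the estimates for $L^{-s}$ and $\nabla L^{-s}$. The theorems are deduced in Sections~\ref{sec-V} and~\ref{sec-sing}. Section~\ref{sec-dig}, which is not needed for the proofs, discusses the hypotheses.

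\section{Preliminaries and main results}\label{sec-pre}

Write $h_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and let $W_t(x,y)$ be the kernel of $e^{-tL}$. We use two known facts, valid for every $V\in RH_{d/2}$. By \cite[Lemma~1.4]{Shen}, there are $c,N_0>0$ such that
\begin{equation}\label{rho}
c^{-1}\rho(x)\Big(1+\frac{|x-y|}{\rho(x)}\Big)^{-N_0}\leq\rho(y)\leq c\,\big(\rho(x)+|x-y|\big).
\end{equation}
By \cite{Kurata,DZ} (see also \cite[Section~4.1]{MSTZ}), for every $K>0$,
\begin{equation}\label{heat}
0\leq W_t(x,y)\leq C_K\Big(1+\frac{\sqrt t}{\rho(x)}\Big)^{-K}h_{2t}(x-y).
\end{equation}

A weight $w$ belongs to $A^\rho_\infty$ if, for some $q>1$ and $\eta\geq0$,
\[
\Big(\fint_Bw\Big)\Big(\fint_Bw^{-1/(q-1)}\Big)^{q-1}\leq C\Big(1+\frac r{\rho(x)}\Big)^\eta
\qquad\text{for all }B=B(x,r).
\]
We only need the following consequence \cite[Lemma~5]{BHS11}: for some $p>1$ and $\eta'\geq0$,
\begin{equation}\label{rh}
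\Big(\fint_Bw^p\Big)^{1/p}\leq C\Big(1+\frac r{\rho(x)}\Big)^{\eta'}\fint_Bw
\qquad\text{for all }B=B(x,r).
\end{equation}
For $\mu\geq1$, the class $D^\rho_\mu$ consists of the weights such that, for some $\theta\geq0$,
\begin{equation}\label{doub}
w(B(x,R))\leq C\Big(\frac Rr\Big)^{d\mu}\Big(1+\frac R{\rho(x)}\Big)^\theta w(B(x,r)),
\qquad 0<r\leq R.
\end{equation}

For $f\in BMO^\beta_\rho(w)$ and $0<s\leq1$ we put
\[
L^{-s}f=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-tL}f\,dt .
\]
Lemma~\ref{lem-size} below shows that $L^{-s}|f|$ is locally integrable. Derivatives are taken in the sense of distributions. By dominated convergence, each of our operators $T$ satisfies $Tf=\lim_{R\to\infty}T(f\chi_{B(0,R)})$ in that sense. So it agrees with the usual extension of $T$ to these spaces, as given in \cite{MSTZ,BHQ19}.

In the four theorems we assume
\[
V\in RH_{d/2},\qquad w\in A^\rho_\infty\cap D^\rho_\mu,\qquad \beta\geq0,\qquad
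\kappa:=\beta+d(\mu-1)<1 .
\]

\begin{thm}\label{thm-T}
Let $0<\gamma\leq1$. If \eqref{smooth} holds and $\kappa\leq\alpha$, then $T_\gamma$ is bounded on $BMO^\beta_\rho(w)$.
\end{thm}

\begin{thm}\label{thm-S}
Let $0<\gamma\leq1/2$. If \eqref{smooth} holds and $\kappa\leq\alpha$, then $S_\gamma$ is bounded on $BMO^\beta_\rho(w)$.
\end{thm}

\begin{thm}\label{thm-R1}
If \eqref{size} holds, then $\RS_1$ is bounded on $BMO^\beta_\rho(w)$.
\end{thm}

\begin{thm}\label{thm-R2}
If \eqref{smooth} holds with $\gamma=1$ and $\kappa\leq\alpha$, then $\RS_2$ is bounded on $BMO^\beta_\rho(w)$.
\end{thm}

Theorems 1--4 of \cite{BHQ} require $0\leq\beta<\alpha$ and $1\leq\mu<1+(\alpha-\beta)/d$, with $\alpha=1$ for $\RS_1$. This is the condition $\kappa<\alpha$. The statements above therefore contain them, and Theorems~\ref{thm-T}, \ref{thm-S} and~\ref{thm-R2} also allow $\kappa=\alpha<1$.

We set $\alpha=1$ in the case of Theorem~\ref{thm-R1}, and fix $\sigma=\max\{\kappa,\alpha/2\}$. Thus
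\[
0<\sigma<1,\qquad\kappa\leq\sigma\leq\alpha .
\]
We write $\|f\|$ for the norm in $BMO^\beta_\rho(w)$. Constants $C$ depend only on $d$, the exponents, and the constants in \eqref{size}--\eqref{doub}.

The next lemma is well known; compare \cite[Proposition~3]{BHS08}.

\begin{lem}\label{lem-crit}
If a function $u$ satisfies \eqref{avg} on critical balls with constant $A$, then it satisfies \eqref{avg} in general with constant $CA$.
\end{lem}

\begin{proof}
Let $B=B(x,R)$ with $R\geq\rho(x)$. By \eqref{rho}, $\rho\leq CR$ on $B$. Besicovitch's theorem covers $B$ by critical balls $U_i=B(y_i,\rho(y_i))$, $y_i\in B$, with bounded overlap. The set $U_i\cap B$ contains a ball of radius $\frac12\min\{\rho(y_i),R\}\simeq\rho(y_i)$, and $\rho\simeq\rho(y_i)$ at its centre. So \eqref{doub} gives $w(U_i)\leq Cw(U_i\cap B)$, and
\[
\int_B|u|\leq A\sum_iw(U_i)|U_i|^{\beta/d}\leq CA\,w(B)|B|^{\beta/d}.\qedhere
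\]
\end{proof}

Given $x_0\in\RR^d$, put $a=\rho(x_0)$ and replace $V$, $w$, $f$ by
\[
a^2V(x_0+a\,\cdot),\qquad w(x_0+a\,\cdot),\qquad a^{-\beta}f(x_0+a\,\cdot).
\]
The new critical radius is $a^{-1}\rho(x_0+a\,\cdot)$. The norm of $f$ and all constants in \eqref{size}--\eqref{doub} are unchanged, and $T_\gamma f$, $S_\gamma f$, $\RS_1f$, $\RS_2f$ transform as $f$ does. Hence we may consider only balls centred at the origin, and \emph{from now on we assume $\rho(0)=1$}. Put
\[
B_r=B(0,r),\qquad\varphi(r)=r^\beta\fint_{B_r}w,\qquad\osc_ru=\fint_{B_r}|u-u_{B_r}|,
\]
\[
[u]=\frac1{\varphi(1)}\fint_{B_1}|u|+\sup_{0<r\leq1}\frac{\osc_ru}{\varphi(r)} .
\]
On any ball, \eqref{avg} implies \eqref{osc} with twice the constant. In view of Lemma~\ref{lem-crit}, it therefore suffices to prove, for each of our operators $T$, that
\begin{equation}\label{goal}
[Tf]\leq C\|f\| .
\end{equation}

With this normalization, \eqref{doub} gives
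\begin{equation}\label{phi}
\varphi(R)\leq C(R/r)^\sigma(1+R)^\theta\varphi(r),\qquad0<r\leq R,
\end{equation}
while \eqref{rho} and \eqref{size} give
\begin{equation}\label{poly}
\rho(x)\leq C(1+|x|),\qquad V(x)\leq C(1+|x|)^{2N_0}.
\end{equation}

We measure size, as opposed to oscillation, by the Morrey type norms
\[
M_N(F)=\sup_{R>0}\ \frac{R^\sigma}{(1+R)^N\varphi(R)}\fint_{B_R}|F|,\qquad N\geq0.
\]
They increase with $|F|$, decrease with $N$, and satisfy $M_{N+K}\big((1+|x|)^KF\big)\leq M_N(F)$ for $K\geq0$.

\begin{lem}\label{lem-avg}
For $0<r\leq1$ we have $\fint_{B_r}|u|\leq C[u]\,r^{-\sigma}\varphi(r)$. Moreover, $M_1(f)\leq C\|f\|$.
\end{lem}

\begin{proof}
We use the usual telescoping inequality
\begin{equation}\label{tel}
|u_{B_r}-u_{B_{2^jr}}|\leq2^d\sum_{i=1}^j\osc_{2^ir}u .
\end{equation}
Choose $j\geq0$ with $1/2<2^jr\leq1$. Then $|u_{B_{2^jr}}|\leq2^d[u]\varphi(1)$, so by \eqref{phi} and $\sigma>0$,
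\[
\fint_{B_r}|u|\leq C[u]\Big(\varphi(1)+\sum_{i=0}^j\varphi(2^ir)\Big)\leq C[u]\,r^{-\sigma}\varphi(r).
\]
For the second assertion, apply this to $f$ when $R\leq1$, and use \eqref{avg} when $R>1$.
\end{proof}

\section{Estimates from the heat semigroup}\label{sec-heat}

In this section the only additional assumption on $V$ is \eqref{size}. Recall that $H=I-\Delta$, so $e^{-tH}F=e^{-t}h_t*F$, and that
\begin{equation}\label{gauss}
|\nabla^jh_t|\leq C_j\,t^{-j/2}h_{2t}.
\end{equation}
We begin with the size of $L^{-s}|f|$.

\begin{lem}\label{lem-size}
\begin{enumerate}[(a)]
\item For $N\geq0$, \ $M_{N+\theta}(h_t*|F|)\leq C_N(1+\sqrt t)^{N+\theta}M_N(F)$.
\item For $0<s\leq1$ and $N_1=2\theta+2N_0+5$, \ $M_{N_1}\big((1+V)L^{-s}|f|\big)\leq C\|f\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_a=\chi_{B_a}/|B_a|$. Since $e_R*e_a\leq2^de_{R+a}$, inequality \eqref{phi} gives
\[
\fint_{B_R}e_a*|F|\leq2^d\fint_{B_{R+a}}|F|\leq CM_N(F)\,(1+R+a)^{N+\theta}R^{-\sigma}\varphi(R).
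\]
Hence $M_{N+\theta}(e_a*|F|)\leq C(1+a)^{N+\theta}M_N(F)$. Part (a) follows from the identity $h_t=c_d\int_0^\infty a^{d+1}e^{-a^2/4}e_{a\sqrt t}\,da$.

For (b), take $K=\theta+4$. By \eqref{heat} and \eqref{poly},
\[
(1+V)\,e^{-tL}|f|\leq C(1+|x|)^{2N_0+K}(1+\sqrt t)^{-K}\,h_{2t}*|f| .
\]
By (a) with $N=1$ and Lemma~\ref{lem-avg}, the norm $M_{N_1}$ of the right side is at most $C(1+\sqrt t)^{-3}\|f\|$. This is integrable against $t^{s-1}dt$.
\end{proof}

The next lemma turns size into regularity. It will handle every remainder term.

\begin{lem}\label{lem-rem}
Let $k_t$ be one of the kernels $e^{-t}h_t$, \ $e^{-t}\partial_ih_t$, \ $te^{-t}\partial_i\partial_jh_t$. Let $F_t(x)$ be measurable in $(t,x)$, with $|F_t|\leq F$ for all $t>0$ and $M_N(F)<\infty$. Then
\[
v=\int_0^\infty k_t*F_t\,dt
\]
converges absolutely in $L^1_{\rm loc}$, and $[v]\leq C_NM_N(F)$.
\end{lem}

\begin{proof}
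In all three cases, \eqref{gauss} gives $|k_t|+\sqrt t\,|\nabla k_t|\leq Ct^{-1/2}e^{-t/2}h_{2t}$. Put $b(t)=t^{-(1+\sigma)/2}e^{-t/4}$. Then $|k_t|\leq Cb(t)h_{4t}$ and
\[
|k_t(z)-k_t(z')|\leq C|z-z'|^\sigma\,b(t)\big(h_{4t}(z)+h_{4t}(z')\big).
\]
For $|z-z'|\geq\sqrt t$ this is the triangle inequality. Otherwise it follows from the mean value theorem, since $h_{2t}(\zeta)\leq Ch_{4t}(z)$ when $|\zeta-z|\leq\sqrt t$. Thus, with $G=\int_0^\infty b(t)\,h_{4t}*F\,dt$,
\begin{equation}\label{haj}
|v|\leq CG,\qquad|v(x)-v(x')|\leq C|x-x'|^\sigma\big(G(x)+G(x')\big)
\end{equation}
almost everywhere. Since $\sigma<1$, Lemma~\ref{lem-size}(a) gives $M_{N+\theta}(G)\leq C_NM_N(F)$. In particular, $G$ is locally integrable and $\fint_{B_r}G\leq C_NM_N(F)\,r^{-\sigma}\varphi(r)$ for $r\leq1$. To conclude, average the first inequality in \eqref{haj} over $B_1$ and the second over $B_r\times B_r$.
\end{proof}

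The second inequality in \eqref{haj} has the form used by Haj\l asz \cite{Haj} to describe Sobolev spaces.

We turn to the main term, which does not involve $L$. The argument is the classical one for convolution singular integrals on Campanato and weighted $BMO$ spaces \cite{Peetre,MW}. It uses the local Fefferman--Stein inequality (see \cite{Iw,Boj}): for a cube $Q$, $f\in L^1(Q)$ and $1<p<\infty$,
\begin{equation}\label{fs}
\|f-f_Q\|_{L^p(Q)}\leq C_{d,p}\|f^\sharp\|_{L^p(Q)},
\qquad f^\sharp(x)=\sup_{x\in P\subset Q}\fint_P|f-f_P|,
\end{equation}
where the supremum is over cubes $P$.

\begin{lem}\label{lem-free}
Let $0<s\leq1$ and let $\nu$ be a multi-index with $|\nu|\leq2s$. Then $[\partial^\nu H^{-s}f]\leq C\|f\|$.
\end{lem}

\begin{proof}
The operator $\TC=\partial^\nu H^{-s}$ has symbol $(i\xi)^\nu(1+|\xi|^2)^{-s}$, so it is bounded on $L^p$, $1<p<\infty$, by Mikhlin's theorem. On constants it is either the identity or zero. Away from the origin its kernel is $k=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-t}\partial^\nu h_t\,dt$, and \eqref{gauss} gives
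\begin{equation}\label{ker}
|k(x)|+|x||\nabla k(x)|\leq C|x|^{-d}e^{-c|x|}.
\end{equation}
Let $\|f\|=1$ and $r\leq1$. Write $f=f_{B_r}+f_1+f_2$, where $f_1=(f-f_{B_r})\chi_{B_{2r}}$.

To estimate $f_1$, let $Q=[-2r,2r]^d$ and $B^*=B_{4\sqrt d\,r}$. The ball $U$ circumscribed about a cube $P\subset Q$ lies in $B^*$, and \eqref{osc} gives
\begin{equation}\label{cube}
\fint_P|f-f_P|\leq C|U|^{\beta/d}\fint_Uw .
\end{equation}
So $f^\sharp\leq Cr^\beta\mathcal M(w\chi_{B^*})$ on $Q$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Take $p$ from \eqref{rh}. By \eqref{fs}, the maximal theorem, \eqref{rh} and \eqref{phi},
\begin{equation}\label{jn}
\|f-f_Q\|_{L^p(Q)}\leq Cr^\beta\|w\|_{L^p(B^*)}\leq Cr^{d/p}\varphi(r).
\end{equation}
Since $|f_{B_r}-f_Q|\leq C\fint_Q|f-f_Q|$, we get $\|f_1\|_p\leq Cr^{d/p}\varphi(r)$. Therefore
\[
\fint_{B_r}|\TC f_1|\leq Cr^{-d/p}\|\TC f_1\|_p\leq C\varphi(r).
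\]

For $f_2$, note that \eqref{osc}, \eqref{tel} and \eqref{phi} give
\[
m_j:=\fint_{B_{2^jr}}|f-f_{B_r}|\leq C\sum_{i=1}^j\varphi(2^ir)\leq C2^{j\sigma}(1+2^jr)^\theta\varphi(r),\qquad j\geq1.
\]
By \eqref{ker} and $\sigma<1$, for $x,x'\in B_r$,
\[
|\TC f_2(x)-\TC f_2(x')|\leq C\sum_{j\geq2}2^{-j}(1+2^jr)^{-\theta}m_j\leq C\varphi(r).
\]
As $\TC f_{B_r}$ is constant, we conclude that $\osc_r\TC f\leq C\varphi(r)$.

Finally, let $r=1$. Then $|\TC f_{B_1}|\leq C\varphi(1)$ by \eqref{avg}, and \eqref{ker} gives $|\TC f_2|\leq C\sum_j2^{-j(\theta+1)}m_j\leq C\varphi(1)$ on $B_1$. With the bound for $f_1$, this yields $\fint_{B_1}|\TC f|\leq C\varphi(1)$.
\end{proof}

We now combine the three lemmas.

\begin{prop}\label{prop-key}
If $0<s\leq1$, then $[L^{-s}f]\leq C\|f\|$. If $1/2\leq s\leq1$, then also $[\nabla L^{-s}f]\leq C\|f\|$.
\end{prop}

\begin{proof}
Since $L=H-(1-V)$, Duhamel's formula reads
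\[
e^{-\tau L}f=e^{-\tau H}f+\int_0^\tau e^{-tH}(1-V)e^{-(\tau-t)L}f\,dt .
\]
As an identity between kernels this is standard for bounded potentials. It passes from $\min\{V,n\}$ to $V$ by dominated convergence, because the heat kernels decrease to $W_\tau$, are dominated by $h_\tau$, and $V$ grows polynomially. It applies to $f$ because the averages of $|f|$ over $B_R$ also grow polynomially.

Integrate against $\tau^{s-1}d\tau/\Gamma(s)$ and put $\tau=t+\lambda$ in the last term. We obtain
\begin{equation}\label{dec}
L^{-s}f=H^{-s}f+\int_0^\infty e^{-t}h_t*F_t\,dt,
\qquad
F_t=\frac{1-V}{\Gamma(s)}\int_0^\infty(t+\lambda)^{s-1}e^{-\lambda L}f\,d\lambda .
\end{equation}
Since $s\leq1$, we have $(t+\lambda)^{s-1}\leq\lambda^{s-1}$. Since $e^{-\lambda L}$ has a non-negative kernel, it follows that
\[
|F_t|\leq F:=(1+V)L^{-s}|f| .
\]
By Lemma~\ref{lem-size}(b), $M_{N_1}(F)\leq C\|f\|$. The same majorant works with absolute values inside the integrals, so Lemma~\ref{lem-rem} justifies the use of Fubini's theorem in \eqref{dec}. It also allows us to differentiate \eqref{dec} as a distribution:
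\[
\partial_iL^{-s}f=\partial_iH^{-s}f+\int_0^\infty e^{-t}\partial_ih_t*F_t\,dt .
\]
In both identities, Lemma~\ref{lem-free} bounds the first term and Lemma~\ref{lem-rem} bounds the second.
\end{proof}

\section{Riesz transforms containing the potential}\label{sec-V}

The smoothness of $V$ enters only through the following observation.

\begin{lem}\label{lem-mult}
If \eqref{smooth} holds, then $[V^\gamma u]\leq C[u]$.
\end{lem}

\begin{proof}
By \eqref{poly}, $V^\gamma\leq C$ on $B_1$, which takes care of the average over $B_1$. By \eqref{smooth}, $|V^\gamma-V^\gamma(0)|\leq Cr^\alpha$ on $B_r$ for $r\leq1$. Lemma~\ref{lem-avg} and $\sigma\leq\alpha$ then give
\[
\osc_r(V^\gamma u)\leq V^\gamma(0)\osc_ru+Cr^\alpha\fint_{B_r}|u|\leq C[u]\varphi(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-T}]
By Lemma~\ref{lem-mult} and Proposition~\ref{prop-key} with $s=\gamma$, we have $[T_\gamma f]\leq C[L^{-\gamma}f]\leq C\|f\|$. This is \eqref{goal}.
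\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-S}]
The same two results, with $s=\gamma+1/2$, give $[S_\gamma f]\leq C[\nabla L^{-1/2-\gamma}f]\leq C\|f\|$.
\end{proof}

\section{Singular Riesz transforms}\label{sec-sing}

\subsection{The first order transform}

\begin{proof}[Proof of Theorem~\ref{thm-R1}]
Inequality \eqref{goal} for $\RS_1$ is the gradient estimate of Proposition~\ref{prop-key} with $s=1/2$.
\end{proof}

\subsection{The second order transform}

\begin{proof}[Proof of Theorem~\ref{thm-R2}]
Put $u=L^{-1}f$ and $g=f-Vu$. Theorem~\ref{thm-T} with $\gamma=1$ gives $\|g\|\leq C\|f\|$. For $s=1$ we have $F_t=(1-V)u$ in \eqref{dec}, so that $u=H^{-1}(g+u)$. Inserting this identity into itself,
\[
u=H^{-1}g+H^{-2}(g+u),
\]
and therefore
\[
\partial_i\partial_ju=\partial_i\partial_jH^{-1}g+\int_0^\infty te^{-t}\,\partial_i\partial_jh_t*(g+u)\,dt .
\]
Lemma~\ref{lem-free} gives $[\partial_i\partial_jH^{-1}g]\leq C\|g\|$. Since $|g+u|\leq|f|+(1+V)L^{-1}|f|$, Lemmas~\ref{lem-avg} and~\ref{lem-size} give $M_{N_1}(g+u)\leq C\|f\|$. So Lemma~\ref{lem-rem} applies to the integral, and $[\RS_2f]\leq C\|f\|$.
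\end{proof}

\section{A digression on the hypotheses}\label{sec-dig}

\begin{rem}
When $\beta>0$, all four theorems hold for every $w\in D^\rho_\mu$ with $\kappa$ in the stated range. Indeed, the condition $w\in A^\rho_\infty$ was used only in \eqref{jn}. For $\beta>0$, inequality \eqref{cube} gives $f^\sharp(x)\leq C\int_{B^*}|x-y|^{\beta-d}w(y)\,dy$. If $1<p<d/(d-\beta)$, Minkowski's inequality then yields
\[
\|f^\sharp\|_{L^p(Q)}\leq Cr^{\beta-d+d/p}w(B^*)\leq Cr^{d/p}\varphi(r),
\]
which is all that the proof needs.
\end{rem}

For $w=1$, the limiting case $\alpha=\beta$ leads to a characterization. For $T_\gamma$ with $2\gamma+\beta<1$ it was obtained in the last section of \cite{BHQ}, and our proof of necessity follows the one given there.

\begin{prop}
Let $V\in RH_{d/2}$, $0<\beta<1$ and $0<\gamma\leq1$. Then $T_\gamma$ is bounded on $BMO^\beta_\rho$ if and only if $V$, after a change on a null set, satisfies \eqref{smooth} with $\alpha=\beta$. The same condition with $\gamma=1$ is equivalent to the boundedness of $\RS_2$.
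\end{prop}

\begin{proof}
Sufficiency is contained in Theorems~\ref{thm-T} and~\ref{thm-R2}. The trace of $\RS_2$ is $VL^{-1}-I$, so it is enough to prove necessity for $T_\gamma$.

Normalize so that $\rho(0)=1$. Let $f(x)=\max\{3-|x|,0\}$ and $u=L^{-\gamma}f$. By \eqref{rho}, $\|f\|\leq C$, and $\rho\simeq1$ on $B_3$. By \cite[Proposition~2.16]{DZ}, there are $\delta>0$ and a Schwartz function $\omega\geq0$ such that
\[
|W_t(x,y)-h_t(x-y)|\leq\Big(\frac{\sqrt t}{\rho(x)}\Big)^\delta t^{-d/2}\,\omega\Big(\frac{x-y}{\sqrt t}\Big).
\]
Hence $e^{-tL}f\geq1/2$ on $B_1$ for all small $t$, and so $u\geq c>0$ on $B_1$.

By Campanato's theorem, $V^\gamma u=T_\gamma f$ has norm at most $C$ in the H\"older space $C^\beta(B_1)$. In particular, $V\leq C$ almost everywhere on $B_1$. All constants are independent of the point chosen as origin, so \eqref{size} holds almost everywhere. We may now apply Proposition~\ref{prop-key} at every point of $B_2$. With Campanato's theorem, it gives $\|u\|_{C^\beta(B_1)}\leq C$. Thus $V^\gamma=T_\gamma f/u$ has norm at most $C$ in $C^\beta(B_1)$. Undoing the normalization gives \eqref{smooth} with $\alpha=\beta$.
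\end{proof}

\end{document}
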